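\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\oM}{\overline{M}}
\newcommand{\hM}{\widehat{M}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bfseries\LARGE A short proof of the stability criteria\\[1mm] for $\sin$-cones and $\cosh$-cylinders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\begin{abstract}
We give a short proof of Kr\"oncke's theorems which characterize the linear stability of $\cosh$-cylinders and $\sin$-cones by spectral data of the fiber. The block decomposition of the Einstein operator and the estimates on its blocks are replaced by a commutation formula for the contraction with the radial conformal vector field. For $\cosh$-cylinders, the argument covers complete fibers without any curvature bound. For $\sin$-cones, it yields the sharp eigenvalue threshold.
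\end{abstract}

\section{Introduction}
On an Einstein manifold $(M,g)$, the second variation of the Einstein--Hilbert action and the linearized Ricci flow are both governed by the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring{R}$ on symmetric $2$-tensors. Let us call such a tensor $h$ admissible if it is smooth and compactly supported with $\delta h=0$ and $\int_M\tr h\,dV=0$. As in \cite{Kro18}, the manifold is \emph{stable} if
\begin{equation}\label{stable}
(\Delta_Eh,h)\geq C\|h\|^2\qquad\text{for all admissible }h
\end{equation}
holds with $C=0$, and \emph{strictly stable} if it holds with some $C>0$.

The stability problem goes back to Koiso \cite{Koi78}. For Einstein warped products $dr^2+f(r)^2g$, it was taken up by Hall, Haslhofer and Siepmann \cite{HHS14} and treated systematically by Kr\"oncke \cite{Kro17,Kro18}. The purpose of this paper is to simplify the proofs of the two stability criteria which are the main results of \cite{Kro18}. Throughout, $M$ is connected of dimension $n\geq2$ and
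\[
\kappa=\inf\mathrm{spec}_{L^2}(\Delta_E|_{TT})
\]
is the bottom of the spectrum on the trace-free and divergence-free tensors ($TT$-tensors) of $M$.

\begin{thm}[{\cite[Theorem 1.1]{Kro18}}]\label{thmcosh}
Let $(M^n,g)$ be complete with $\ric_g=-(n-1)g$. Its $\cosh$-cylinder $(\R\times M,dr^2+\cosh^2(r)g)$ is stable if and only if $\kappa\geq-n$. It is strictly stable if and only if $\kappa>-n$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Kro18}, \cite{Kro21}}]\label{thmsin}
Let $(M^n,g)$ be closed with $\ric_g=(n-1)g$ and put
\[
\lambda_*=2n-\frac n2\Big(\sqrt{1+\tfrac8n}-1\Big).
\]
The $\sin$-cone $((0,\pi)\times M,dr^2+\sin^2(r)g)$ is stable if and only if $\kappa\geq0$ and the Laplacian on functions of $M$ has no eigenvalue in $(n,\lambda_*)$. It is strictly stable if and only if $\kappa>0$ and there is no eigenvalue in $(n,\lambda_*]$.
\end{thm}

\begin{rem}
The stability assertion of \cite[Theorem 1.4]{Kro18} assumes that all nonzero eigenvalues are at least $2n-1$. Since $\lambda_*<2n-1$, it is contained in Theorem \ref{thmsin}. The sharp threshold was obtained in \cite{Kro21}. The applications in \cite{Kro18} to the Ricci flow and to symmetric spaces are not repeated here.
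\end{rem}

In \cite{Kro18}, a tensor is expanded into seven families built from eigensections of the fiber. The quadratic form on these families is taken from \cite{Kro17}, and the resulting coupled blocks are estimated one by one. In \cite{Kro21}, the criterion for $\sin$-cones is read off from a computation of their entire spectra on functions, one-forms and symmetric $2$-tensors. We are not aware of a later proof of Theorem \ref{thmcosh}.

We need neither the blocks nor the tensor spectra. Contraction with $X=f\partial_r$ intertwines the Einstein operator on $TT$-tensors with a shifted connection Laplacian on one-forms, just as the divergence does. On a $\cosh$-cylinder, a tensor from the low part of the spectrum is therefore annihilated by the trace, the divergence and the contraction with $X$. It is thus a family of $TT$-tensors of the fiber, and a one-dimensional inequality finishes the proof. For a $\sin$-cone, we apply the same three operations to homogeneous tensors on the Ricci-flat cone $\oM$ over $M$. The Gauss equation of the $\sin$-cone as a hypersurface of $\R\times\oM$ then shows that, on trace-free tensors, the Einstein operator is positive on the complement of finitely many explicit eigentensors.

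Several ingredients come from earlier work. The decoupling of the radial components of $TT$-eigentensors is familiar from tensor harmonics on spheres \cite{Hig87}; Lemma \ref{contraction} is an invariant form of it. The embedding into $\R\times\oM$ is used in \cite{Kro21}. Kr\"oncke and Szab\'o \cite{KS24} use commuting operators to construct all homogeneous solutions of $\bar\Delta_Eh=0$ on $\oM$. Lemma \ref{modes} could be extracted from their list, but we prove it directly. The destabilizing tensors and the identity \eqref{hardy} are those of \cite{Kro18}. For noncompact fibers, we combine an operator of Delay (see \cite{Del26}) with finite propagation speed in the spirit of \cite{Che73}.

Section \ref{secwarped} contains two formulas on warped products, and Sections \ref{seccosh} and \ref{secsin} contain the proofs of the theorems. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$-product and norm, $\Delta=\nabla^*\nabla$ on every bundle, and $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. The divergence is $\delta h_j=-\nabla^ih_{ij}$, with formal adjoint $\delta^*$. The sign of $\mathring Rh_{ij}=R_{iklj}h^{kl}$ is such that $\mathring Rg=\ric$. An operator of Laplace type is the sum of $\nabla^*\nabla$ and a smooth symmetric endomorphism, and $B\geq b$ means for such an operator that $(B\xi,\xi)\geq b\|\xi\|^2$ for compactly supported $\xi$. Operators carry the same accent as their metric.

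\section{The Einstein operator on warped products}\label{secwarped}
On an $m$-dimensional manifold with $\ric=\Lambda g$, we have the classical identities \cite{Lic61,Bes08}
\begin{gather}
\tr\circ\,\Delta_E=(\Delta-2\Lambda)\circ\tr,\qquad \delta\circ\Delta_E=(\Delta-\Lambda)\circ\delta,\label{commute}\\
\Delta=d\delta+d^*d-\Lambda=2\delta\delta^*-d\delta+\Lambda\qquad\text{on one-forms}.\label{bochner}
\end{gather}
Taking adjoints in \eqref{commute} and using \eqref{bochner}, one sees that $u\mapsto ug$ and $u\mapsto\nabla^2u=\delta^*du$ intertwine $\Delta-2\Lambda$ with $\Delta_E$. Hence so do the trace-free Hessian $(\nabla^2u)^\circ$ and
\begin{equation}\label{T}
T(u)=\nabla^2u+(\Delta u-\Lambda u)g,\qquad\text{for which}\quad\delta T(u)=0,\quad \tr T(u)=((m-1)\Delta-m\Lambda)u.
\end{equation}

Now let $(\wM,\tilde g)=(I\times M,dr^2+f^2g)$ be Einstein with $f''=-\epsilon f$. We need the cases $f=\cosh r,\,r,\,\sin r$, where $\epsilon=-1,0,1$ and $\ric_{\tilde g}=\epsilon n\tilde g$. Put $H=f'/f$ and $X=f\partial_r$, so that $\tilde\nabla X=f'\cdot\mathrm{id}$.

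\begin{lem}\label{contraction}
If $h$ is a $TT$-tensor and $\xi$ a divergence-free one-form on $\wM$, then
\[
\tilde\delta(i_Xh)=0,\qquad i_X\tilde\Delta_Eh=(\tilde\Delta+\epsilon)i_Xh,\qquad i_X\tilde\Delta\xi=(\tilde\Delta-\epsilon)i_X\xi.
\]
\end{lem}
\begin{proof}
We have $\tilde\delta(i_Xh)=\tilde\delta h(X)-f'\tr h=0$. Since $\mathrm{grad}f'=-\epsilon X$, differentiating $\tilde\nabla X=f'\cdot\mathrm{id}$ gives $\tilde\Delta X=\epsilon X$ and $\tilde R_{Y,Z}X=\epsilon(\langle Z,X\rangle Y-\langle Y,X\rangle Z)$. Thus for $\tau=h$ or $\tau=\xi$,
\begin{equation}\label{product}
\tilde\Delta(i_X\tau)=i_X\tilde\Delta\tau+\epsilon\, i_X\tau+2f'\tilde\delta\tau,\qquad i_X\mathring{\tilde R}h=-\epsilon\, i_Xh,
\end{equation}
and the other two formulas follow.
\end{proof}

The tensors with $i_Xh=0$ are those of the form $h=f^2k$, where $k=k(r)$ is a family of tensors on $M$. Note that $|h|_{\tilde g}=|k|_g$. The next formula is known \cite{HHS14,Kro17}.

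\begin{lem}\label{tangential}
The tensor $h=f^2k$ is $TT$ if and only if every $k(r)$ is $TT$ on $M$. In this case,
\[
\tilde\Delta_Eh=f^2Lk,\qquad L=-\partial_r^2-nH\partial_r+f^{-2}\Delta_E.
\]
\end{lem}
\begin{proof}
Let $e_i$ be an orthonormal frame of $(M,f^2g)$ which is parallel at a given point. Then
\[
\tilde\nabla_{\partial_r}h=f^2\partial_rk,\qquad\tilde\nabla_{e_i}h=\nabla_{e_i}h-H\,dr\odot i_{e_i}h,\qquad\tilde\nabla_{e_i}dr=He_i^\flat .
\]
So $\tr h=\tr k$ and $\tilde\delta h=\delta k+H(\tr k)dr$, which proves the first claim. If $k$ is $TT$, differentiating again gives $\sum\tilde\nabla_{e_i}\tilde\nabla_{e_i}h=\sum\nabla_{e_i}\nabla_{e_i}h-2H^2h$. As $\sum\tilde\nabla_{e_i}e_i=-nH\partial_r$, we get
\[
\tilde\Delta h=f^2(-\partial_r^2-nH\partial_r+f^{-2}\Delta)k+2H^2h.
\]
By \eqref{product} and the Gauss equation, $\mathring{\tilde R}h=\mathring Rk+H^2h$. The terms $2H^2h$ therefore cancel in $\tilde\Delta_Eh$.
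\end{proof}

\section{Proof of Theorem \ref{thmcosh}}\label{seccosh}
The first two lemmas concern any complete manifold with $\ric=\Lambda g$, $\Lambda\leq-1$, and will be used on both $M$ and $\wM$. Being real and symmetric on compactly supported tensors, $\Delta_E$ has a self-adjoint extension $A$, which we fix. By a \emph{spectral subspace below $\beta$} we mean the range $V$ of the spectral projection of $A$ for a compact interval in $(-\infty,\beta)$. The operator $A$ is bounded on $V$, and the elements of $V$ are smooth by elliptic regularity. If all such $V$ vanish, then $A\geq\beta$.

By completeness, there are compactly supported smooth functions $0\leq\chi_j\leq1$ with $\chi_j\to1$ pointwise and $|d\chi_j|\leq1/j$. If $B$ is of Laplace type, $\xi$ is a smooth section and $\psi$ is a compactly supported function, integration by parts gives
\begin{equation}\label{cutoff}
(B(\psi\xi),\psi\xi)=(B\xi,\psi^2\xi)+\big\||d\psi|\xi\big\|^2.
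\end{equation}

\begin{lem}\label{vanishing}
Let $B\geq b$ be of Laplace type, let $w>0$ be a smooth function with $|dw|\leq aw$, and let $V$ be a spectral subspace below $b-a^2$. Let $S$ be a linear map from $V$ to smooth sections such that $SA=BS$ and $wS:V\to L^2$ is bounded. Then $S=0$.
\end{lem}
\begin{proof}
For $\xi\in S(V)$, both $w\xi$ and $wB\xi$ lie in $L^2$. Taking $\psi=\chi_jw$ in \eqref{cutoff} and letting $j\to\infty$, we get $(wB\xi,w\xi)\geq(b-a^2)\|w\xi\|^2$. Hence for $h\in V$, the function $y(t)=\|wSe^{tA}h\|^2$ satisfies $y'\geq2(b-a^2)y$. On the other hand, $y(t)=O(e^{2\beta t})$ as $t\to\infty$ for some $\beta<b-a^2$. Thus $y(0)=0$.
\end{proof}

\begin{lem}\label{lowTT}
Every spectral subspace $V$ below $-\Lambda$ consists of $TT$-tensors.
\end{lem}
\begin{proof}
By \eqref{commute}, Lemma \ref{vanishing} applies with $w=1$ to $S=\tr$ and $S=\delta$, provided that $\delta$ is bounded on $V$. To check this, let $h\in V$ and use \eqref{cutoff} with $B=\Delta-\Lambda$, $\xi=\delta h$ and $\psi=\chi_j^2$. Since $B\xi=\delta Ah$ and $|d\psi|^2\leq4\psi$, the form $\eta=\psi\xi$ satisfies
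\[
\|\eta\|_{H^1}^2\leq(B\eta,\eta)\leq(Ah,\delta^*(\psi\eta))+4(h,\delta^*\eta)\leq C(\|Ah\|+\|h\|)\|\eta\|_{H^1}
\]
with $C$ independent of $j$. Hence $\|\delta h\|\leq C(\|Ah\|+\|h\|)$.
\end{proof}

We turn to the fiber $M$, on which $\kappa$ is the infimum of $(Ak,k)$ over the $TT$-tensors of norm one in the domain of $A$. The next lemma shows in particular that $\min\{\kappa,0\}$ does not depend on the choice of $A$ and can also be computed from compactly supported tensors.

\begin{lem}\label{fiber}
For $c\leq0$, the following are equivalent on $M$: (a) $A\geq c$; (b) $\kappa\geq c$; (c) $(\Delta_Ek,k)\geq c\|k\|^2$ for all compactly supported $TT$-tensors $k$.
\end{lem}
\begin{proof}
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c) and let $V$ be a spectral subspace below $c$. By Lemma \ref{lowTT}, it consists of $TT$-tensors. If $M$ is closed, this already gives $V=0$.

If $M$ is noncompact, we produce compactly supported $TT$-tensors with the differential operators
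\[
Gk=\Delta_Ek-2\delta^*\delta k-(\delta\delta k)g,\qquad Pk=(\Delta_E-n+2)Gk-\tfrac1{n-1}T(\tr Gk),
\]
the second of which is Delay's operator. By \eqref{commute}--\eqref{T}, both commute with $\Delta_E$ and take divergence-free values, and $\tr Pk=(\Delta+n)\tr Gk-(\Delta+n)\tr Gk=0$. Let $\Pi$ be the orthogonal projection onto $V$. It annihilates $\delta^*\xi$ and $ug$ for compactly supported $\xi$ and $u$. So for compactly supported $k$,
\begin{equation}\label{PiP}
\Pi Pk=A(A-n+2)\Pi k.
\end{equation}
As $M$ is complete, the wave equation $\ddot k_t=(c-\Delta_E)k_t$ with $k_0=k$, $\dot k_0=0$ has a smooth solution for which $k_t$ is supported within distance $|t|$ of $\mathrm{supp}\,k$ \cite[Theorem 3.2.11]{BGP07}. The compactly supported $TT$-tensors $q_t=Pk_t$ solve the same equation, so the energy $\|\dot q_t\|^2+((\Delta_E-c)q_t,q_t)$ is constant. By (c), $\|\dot q_t\|$ is bounded and $\|q_t\|$ grows at most linearly. But $\Pi q_t=\cosh(t\sqrt{c-A})\Pi q_0$ grows exponentially unless $\Pi q_0=0$. As $A(A-n+2)$ is invertible on $V$, \eqref{PiP} gives $\Pi k=0$. Since $k$ was arbitrary, $V=0$.
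\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcosh}]
Here $f=\cosh$, $H=\tanh$ and $H'=f^{-2}=1-H^2$. For $p\in\R$ and compactly supported $\varphi$, integration by parts gives
\begin{equation}\label{hardy}
\int_\R(\varphi')^2f^ndr=\int_\R(\varphi'+pH\varphi)^2f^ndr+\int_\R\big(pf^{-2}+p(n-p)H^2\big)\varphi^2f^ndr.
\end{equation}

\emph{Necessity.} Suppose that \eqref{stable} holds on $\wM$ with $C\geq0$. Let $k$ be a compactly supported $TT$-tensor on $M$ with $\|k\|=1$. By Lemma \ref{tangential}, $\varphi f^2k$ is admissible, so
\[
\int_\R\big((\varphi')^2+(\Delta_Ek,k)f^{-2}\varphi^2\big)f^ndr\geq C\int_\R\varphi^2f^ndr\geq C\int_\R\varphi^2f^{n-2}dr.
\]
Let $\varphi$ run through cutoffs of $f^{-n}$. By \eqref{hardy} with $p=n$, the limit of this inequality is $n+(\Delta_Ek,k)\geq C$. Lemma \ref{fiber} yields $\kappa\geq\min\{C-n,0\}$, which proves that both conditions are necessary.

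\emph{Sufficiency.} Let $c=\min\{\kappa,0\}\geq-n$. The operator $L$ of Lemma \ref{tangential} is of Laplace type on the pullback of $S^2M$ to $\wM$. By Lemma \ref{fiber}, $\Delta_E\geq c$ on $M$. Applying \eqref{hardy} componentwise with $p=\frac{n-c}2\geq1$, we obtain
\[
L\geq(p+c)f^{-2}+p(n-p)H^2=\tfrac{n+c}2(f^{-2}+pH^2)\geq\tfrac{n+c}2.
\]
Let $V$ be a spectral subspace on $\wM$ below $\min\{\frac{n+c}2,n-2\}$. It consists of $TT$-tensors by Lemma \ref{lowTT}. By \eqref{bochner}, $\tilde\Delta-1\geq n-1$ on one-forms. In view of Lemma \ref{contraction}, we can apply Lemma \ref{vanishing} with
\[
S=i_X,\qquad B=\tilde\Delta-1,\qquad w=|X|^{-1}=1/f,\qquad a=1,
\]
and get $i_Xh=0$ for all $h\in V$. By Lemma \ref{tangential}, Lemma \ref{vanishing} now applies with $Sh=f^{-2}h$, $B=L$ and $w=1$. Hence $V=0$, and on all compactly supported symmetric $2$-tensors,
\[
\tilde\Delta_E\geq\min\big\{\tfrac{n+c}2,\,n-2\big\}.
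\]
This proves stability, and strict stability if $\kappa>-n$ and $n\geq3$. If $n=2$, then $\wM$ is a hyperbolic $3$-manifold. Here $\tilde\Delta_E\geq4$ on multiples of $\tilde g$, and for trace-free $h$, Koiso's Bochner formula \cite{Koi78} reads $(\tilde\Delta_Eh,h)=\frac12\|\tilde\nabla_ih_{jk}-\tilde\nabla_jh_{ik}\|^2+\|\tilde\delta h\|^2+\|h\|^2$. So $\wM$ is strictly stable in this case too.
\end{proof}

\section{Proof of Theorem \ref{thmsin}}\label{secsin}
From now on, $M$ is closed with $\ric_g=(n-1)g$ and $\wM$ is its $\sin$-cone. We write the eigenvalues of $\Delta$ on functions as $\lambda=\mu(\mu+n-1)$ with $\mu\geq0$, and $v_\mu$ denotes a corresponding eigenfunction. By the Lichnerowicz--Obata theorem \cite{Oba62}, $\mu=0$ or $\mu\geq1$, and $\mu=1$ occurs only on the round sphere. Put
\[
\theta(\mu)=\mu(\mu+n)
\]
and let $\mu_*\in(1,2)$ be the solution of $\theta(\mu_*)=2n$. Then $\lambda=n$ corresponds to $\mu=1$, and $\lambda=\lambda_*$ to $\mu=\mu_*$.

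\begin{lem}\label{separation}
Let $B$ be of Laplace type on a bundle over $M$, with an orthonormal eigenbasis $\Phi_i$ and eigenvalues $\nu_i(\nu_i+n-1)$, where $\nu_i>-1$. On the pullback bundle over $\wM$, the operator $\tilde B=-\partial_r^2-n\cot(r)\partial_r+\sin^{-2}(r)B$ has an orthonormal eigenbasis $\Psi_{ij}=\sin^{\nu_i}(r)p_{ij}(\cos r)\Phi_i$, $j\geq0$, with eigenvalues $\theta(\nu_i+j)$. Here $p_{ij}$ is a polynomial of degree $j$. For compactly supported $h$,
\begin{equation}\label{parseval}
(\tilde Bh,h)=\sum_{i,j}\theta(\nu_i+j)(h,\Psi_{ij})^2.
\end{equation}
\end{lem}
\begin{proof}
With $x=\cos r$, the action of $\tilde B$ on $\sin^{\nu_i}(r)p(x)\Phi_i$ is given by
\[
p\mapsto-(1-x^2)p''+(2\nu_i+n+1)xp'+\theta(\nu_i)p.
\]
The Gegenbauer polynomials are eigenfunctions of this operator with eigenvalues $\theta(\nu_i+j)$. They form a complete orthogonal system for the weight $(1-x^2)^{\nu_i+(n-1)/2}$. Finally, \eqref{parseval} is Parseval's identity.
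\end{proof}

Let $(\oM,\bar g)=((0,\infty)\times M,d\rho^2+\rho^2g)$ and $(\hM,\hat g)=(\R\times\oM,dz^2+\bar g)$. Both are Ricci-flat, and $z=\cos r$, $\rho=\sin r$ embeds $\wM$ isometrically into $\hM$. If $e_i$ is a local orthonormal frame of $M$, the connection forms of the frame $\partial_z,\partial_\rho,\rho^{-1}e_i$ are pulled back from $M$. Such frames therefore identify the tensor bundles of $\hM$, together with their connections, with pullbacks of bundles over $M=\{z=0,\rho=1\}$. We denote the connection over $M$ by $D$. Since the curvature of $\hM$ scales like $\rho^{-2}$,
\begin{equation}\label{polar}
\hat\Delta_E=-\partial_z^2-\partial_\rho^2-\frac n\rho\partial_\rho+\rho^{-2}\Box,\qquad\Box=D^*D-2\mathring{\hat R}|_{\rho=1}.
\end{equation}
The same formula holds for $\hat\Delta$ with $D^*D$ in place of $\Box$. We regard a symmetric $2$-tensor on $\wM$ as a section of $S^2\hM|_{\wM}$ which vanishes on the normal direction. The operator $\tilde\Box$, formed from $\Box$ as in Lemma \ref{separation}, can then be applied to it.

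\begin{lem}\label{gauss}
If $h$ is trace-free and compactly supported on $\wM$, then $(\tilde\Delta_Eh,h)=(\tilde\Box h,h)$.
\end{lem}
\begin{proof}
The unit normal $N=z\partial_z+\rho\partial_\rho$ of $\wM$ satisfies $\hat\nabla N=\mathrm{id}$. Hence $\hat\nabla_Yh=\tilde\nabla_Yh-N^\flat\odot i_Yh$ for $Y$ tangent to $\wM$. This and the Gauss equation give
\[
|\partial_rh|^2+\sin^{-2}(r)|Dh|^2=|\tilde\nabla h|^2+2|h|^2,\qquad\langle\mathring{\hat R}h,h\rangle=\langle\mathring{\tilde R}h,h\rangle+|h|^2.
\]
Subtract twice the second identity from the first and integrate.
\end{proof}

\begin{lem}\label{modes}
Suppose that $n\geq4$, $\kappa\geq0$ and $M$ is not the round sphere. Then every eigenvalue of $\Box$ has the form $\nu(\nu+n-1)$ with $\nu>-1$. If $\nu\leq0$ and $\Phi_0$ is an eigensection, then $\rho^\nu\Phi_0$ is a linear combination of the tensors
\[
dz^2,\qquad\hat g,\qquad\hat\nabla^2(\rho^\mu v_\mu)\ \text{ with }1<\mu\leq2,\qquad\rho^2k\ \text{ with }k\in\ker(\Delta_E|_{TT}).
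\]
\end{lem}
\begin{proof}
We say that a tensor on $\oM$ has degree $\alpha\in\mathbb C$ if its components in the above frames are $\rho^\alpha$ times functions on $M$. The divergence lowers the degree by one, and contraction with $X=\rho\partial_\rho$ raises it by one. If $\tau\neq0$ has degree $\alpha$ and is harmonic, meaning $\bar\Delta\tau=0$, then integration over $\{\rho=1\}$ gives
\begin{equation}\label{degree}
\alpha(\alpha+n-1)\|\tau\|^2=\|D\tau\|^2\geq0.
\end{equation}
So if $\mathrm{Re}\,\alpha>1-n$, then $\alpha$ is real and nonnegative, and $\tau$ is parallel if $\alpha=0$. The harmonic functions of degree $\mu\geq0$ are the $\rho^\mu v_\mu$. In particular, there is none of degree one.

Positive eigenvalues of $\Box$ have the stated form with $\nu>0$. Let $\Box\Phi_0=\sigma\Phi_0$ with $\sigma\leq0$, and choose $\nu\in\mathbb C$ with $\nu(\nu+n-1)=\sigma$ and $-\frac{n-1}2\leq\mathrm{Re}\,\nu\leq0$. Since $n\geq4$, we have $\mathrm{Re}\,\nu-1>1-n$, so the preceding observation applies to all degrees that occur below. By \eqref{polar},
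\[
\rho^\nu\Phi_0=a\,dz^2+dz\odot\eta+\Phi
\]
lies in the kernel of $\hat\Delta_E$. Thus the function $a$ and the one-form $\eta$ are harmonic on $\oM$, $\bar\Delta_E\Phi=0$, and all three have degree $\nu$. Hence $a$ and $\eta$ are parallel, and they vanish unless $\nu=0$. In fact $\eta=0$, because $\eta=d(i_X\eta)$ and $i_X\eta$ is harmonic of degree one. It remains to consider $\Phi$.

\emph{Trace and divergence.} By \eqref{commute}, $\tr\Phi$ and $\bar\delta\Phi$ are harmonic of degrees $\nu$ and $\nu-1$. So $\bar\delta\Phi=0$, and $\tr\Phi$ is a constant which vanishes unless $\nu=0$. After subtracting a multiple of $\bar g=\hat g-dz^2$, we may assume that $\Phi$ is $TT$.

\emph{Contraction with $X$.} By Lemma \ref{contraction}, $\xi=i_X\Phi$ is divergence-free and harmonic of degree $\nu+1$, and $U=i_X\xi$ is harmonic of degree $\mu=\nu+2$. If $\xi\neq0$, then $\nu\in[-1,0]$. If $U\neq0$, we therefore have $U=\rho^\mu v_\mu$ with $1<\mu\leq2$. In this case $\bar\nabla^2U$ is a $TT$-tensor of degree $\nu$ in the kernel of $\bar\Delta_E$, and $\bar\nabla^2U(X,X)=\mu(\mu-1)U$. After subtracting a multiple of it, we may assume that $U=0$.

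Now $\xi=\rho^{\nu+2}\omega$ for a divergence-free one-form $\omega$ on $M$. Suppose that $\omega\neq0$. By \eqref{degree} and \eqref{bochner},
\[
n\|\omega\|^2\geq(\nu+1)(\nu+n)\|\omega\|^2=\|\nabla\omega\|^2+\|\omega\|^2=2\|\delta^*\omega\|^2+n\|\omega\|^2.
\]
So $\nu=0$ and $K=\omega^\sharp$ is a Killing field of $M$, hence of $\oM$. Then $i_K\Phi$ is divergence-free. But its flux through $\{\rho\}\times M$ equals $\rho^{n+1}\|\omega\|^2$, which is not constant. This contradiction shows that $\xi=0$.

By Lemma \ref{tangential}, what is left is $\Phi=\rho^{\nu+2}k$ with a $TT$-tensor $k$ satisfying $\Delta_Ek=\sigma k$. As $\kappa\geq0$, it vanishes unless $\sigma=\nu=0$. Each of the terms we have found can be nonzero only if $\nu\in(-1,0]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsin}]
Let $\mathcal W$ be the space of smooth symmetric $2$-tensors on $\wM$ for which the norm $\|\tilde\nabla h\|+\|h/\sin\|$ is finite. Since $|\tilde R|=O(\sin^{-2})$, the form $Q(h,h')=(\tilde\nabla h,\tilde\nabla h')-2(\mathring{\tilde R}h,h')$ is continuous on $\mathcal W$. Choose compactly supported functions $\chi_j(r)$ which equal $1$ on $[1/j,\pi-1/j]$ and satisfy $|\chi_j^{(l)}|\leq C_l\sin^{-l}$. By dominated convergence, $\chi_jh\to h$ in $\mathcal W$ for all $h\in\mathcal W$. Consequently,
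\begin{equation}\label{weak}
h,h'\in\mathcal W,\quad\tilde\Delta_Eh=\sigma h\qquad\Longrightarrow\qquad Q(h,h')=\sigma(h,h').
\end{equation}
For $\mu>1$, the function $u_\mu=\sin^\mu(r)v_\mu$ satisfies $\tilde\Delta u_\mu=\theta(\mu)u_\mu$ by Lemma \ref{separation}. So $(\tilde\nabla^2u_\mu)^\circ$ and $T(u_\mu)$ solve $\tilde\Delta_Eh=(\theta(\mu)-2n)h$. Each covariant derivative costs one power of $\sin$, so that $|\tilde\nabla^l(\chi_ju_\mu)|\leq C_l'\sin^{\mu-l}$ uniformly in $j$. If $n\geq4$, then $\sin^{\mu-3}\in L^2(\wM)$. Hence both tensors lie in $\mathcal W$, and $T(\chi_ju_\mu)\to T(u_\mu)$ in $\mathcal W$.

\emph{Necessity.} Suppose that \eqref{stable} holds on $\wM$ with $C\geq0$. If $k$ is a $TT$-eigentensor of $M$ with eigenvalue $\kappa$, the tensors $\chi_j\sin^2(r)k$ are admissible. Lemma \ref{tangential} gives in the limit
\[
\kappa\int_0^\pi\sin^{n-2}dr\geq C\int_0^\pi\sin^ndr.
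\]
Next, suppose that an eigenvalue with $1<\mu<2$ occurs. Then $n\geq4$, since otherwise $M$ is a quotient of the round sphere and all $\mu$ are integers. By \eqref{T} and $\int_Mv_\mu\,dV=0$, the tensors $T(\chi_ju_\mu)$ are admissible. Their limit $T(u_\mu)$ has trace $n(\theta(\mu)-n-1)u_\mu\not\equiv0$. So \eqref{weak} gives $\theta(\mu)-2n\geq C$. Thus $\kappa\geq0$ and $\mu\geq\mu_*$, with strict inequalities if $C>0$.

\emph{Sufficiency.} Assume that $\kappa\geq0$ and that no $\mu$ lies in $(1,\mu_*)$. By the strict case we mean that in addition $\kappa>0$ and $\mu_*$ does not occur. Write an admissible tensor as $h=h^\circ+u\tilde g$ with $h^\circ$ trace-free. Then
\[
(\tilde\Delta_Eh,h)=Q(h^\circ,h^\circ)+(n+1)((\tilde\Delta-2n)u,u).
\]
We show that the two terms are at least $C\|h^\circ\|^2$ and $C\|u\tilde g\|^2$, where $C\geq0$, and $C>0$ in the strict case.

The function $u$ is orthogonal to the constants. It is also orthogonal to every $w$ with $\tilde\nabla^2w=-w\tilde g$, because $(h,w\tilde g)=-(\tilde\delta h,dw)=0$. This applies to $w=\cos r$ and, if $M$ is the round sphere, to $w=\sin(r)v_1$. So in \eqref{parseval} for $(\tilde\Delta u,u)$, all terms with $\mu+j\leq1$ vanish. The remaining terms have $\mu+j\geq\mu_*$, that is, $\theta(\mu+j)\geq2n$. In the strict case they are bounded away from $2n$. This settles the trace part.

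If $M$ has constant curvature, so has $\wM$, and $Q(h^\circ,h^\circ)=\|\tilde\nabla h^\circ\|^2+2\|h^\circ\|^2$. Otherwise Lemma \ref{modes} applies, and we can use Lemma \ref{separation} for $B=\Box$. Apart from the finitely many indices with $\nu_i\leq0$ and $j=0$, we have $\theta(\nu_i+j)\geq c$ for some $c>0$. By Lemma \ref{gauss} and \eqref{parseval},
\begin{equation}\label{gap}
Q(h',h')\geq c\|h'\|^2-\sum_{\nu_i\leq0}(c-\theta(\nu_i))(h',\Psi_{i0})^2
\end{equation}
for compactly supported trace-free $h'$, and by continuity for all trace-free $h'\in\mathcal W$.

Only the trace-free part of the restriction of $\Psi_{i0}$ to $T\wM$ enters \eqref{gap}, and $\Psi_{i0}$ is a multiple of $\rho^{\nu_i}\Phi_i$. As $\wM$ is umbilic, the restriction of a Hessian $\hat\nabla^2U$ has trace-free part $(\tilde\nabla^2(U|_{\wM}))^\circ$. Moreover, $dz^2=\frac12\hat\nabla^2z^2$. By Lemma \ref{modes}, the sum in \eqref{gap} therefore vanishes if $h'$ is orthogonal to the finite-dimensional space $\mathcal E\subset\mathcal W$ spanned by
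\[
(\tilde\nabla^2\cos^2r)^\circ,\qquad(\tilde\nabla^2u_\mu)^\circ\ \text{ with }1<\mu\leq2,\qquad\sin^2(r)k\ \text{ with }k\in\ker(\Delta_E|_{TT}).
\]
These are eigentensors of $\tilde\Delta_E$ with eigenvalues $4$, $\theta(\mu)-2n$ and $0$, respectively. For the first one, note that $\cos^2r-\frac1{n+2}$ is an eigenfunction of $\tilde\Delta$ with eigenvalue $2n+4$. All these eigenvalues are nonnegative. In the strict case, the third type is absent and the other eigenvalues are positive. Finally, write $h^\circ=e+h'$ with $e\in\mathcal E$ and $h'\perp\mathcal E$ in $L^2$. By \eqref{weak} and \eqref{gap},
\[
Q(h^\circ,h^\circ)=Q(e,e)+Q(h',h')\geq\min\{\sigma_0,c\}\|h^\circ\|^2,
\]
where $\sigma_0$ is the smallest eigenvalue on $\mathcal E$. This completes the proof.
\end{proof}

\begin{thebibliography}{BGP07}
\bibitem[BGP07]{BGP07} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization}, European Mathematical Society, Z\"urich, 2007.
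\bibitem[Bes08]{Bes08} A.~L.~Besse, \emph{Einstein manifolds}, reprint of the 1987 edition, Springer, Berlin, 2008.
\bibitem[Che73]{Che73} P.~R.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.
\bibitem[Del26]{Del26} E.~Delay, \emph{Natural potentials for TT tensors, divergence-free symmetric tensors and linearised relativistic initial data}, arXiv:2611.09303.
\bibitem[HHS14]{HHS14} S.~Hall, R.~Haslhofer and M.~Siepmann, \emph{The stability inequality for Ricci-flat cones}, J. Geom. Anal. \textbf{24} (2014), 472--494.
\bibitem[Hig87]{Hig87} A.~Higuchi, \emph{Symmetric tensor spherical harmonics on the $N$-sphere and their application to the de Sitter group $SO(N,1)$}, J. Math. Phys. \textbf{28} (1987), 1553--1566.
\bibitem[Koi78]{Koi78} N.~Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. \textbf{15} (1978), 419--433.
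\bibitem[Kr\"o17]{Kro17} K.~Kr\"oncke, \emph{Stable and unstable Einstein warped products}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6537--6563.
\bibitem[Kr\"o18]{Kro18} K.~Kr\"oncke, \emph{Stability of sin-cones and cosh-cylinders}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 1155--1187; arXiv:1609.05074.
\bibitem[Kr\"o21]{Kro21} K.~Kr\"oncke, \emph{Spectra, rigidity and stability of sine-cones}, J. Funct. Anal. \textbf{281} (2021), 109115; arXiv:2011.03533.
\bibitem[KS24]{KS24} K.~Kr\"oncke and \'A.~Szab\'o, \emph{Optimal coordinates for Ricci-flat conifolds}, Calc. Var. Partial Differential Equations \textbf{63} (2024), no.~7; arXiv:2203.01711.
\bibitem[Lic61]{Lic61} A.~Lichnerowicz, \emph{Propagateurs et commutateurs en relativit\'e g\'en\'erale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{10} (1961), 5--56.
\bibitem[Oba62]{Oba62} M.~Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.
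\end{thebibliography}
\end{document}
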